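\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[bf,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Conj}[Thm]{Conjecture}

\title{$2$-limited broadcast domination in subcubic graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-limited broadcast domination number $\gamma_{b,2}(G)$ of a graph $G$ is the least sum of radii in a covering of $V(G)$ by balls of radius one or two. Choi and Park (2026) showed that every cubic graph $G$ satisfies $\gamma_{b,2}(G)\le |V(G)|/3$, as conjectured by Henning, MacGillivray, and Yang (2020). They deduced this from a weighted bound for all subcubic graphs, which they established by a long case analysis. We give a short, self-contained proof of the weighted bound.
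\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \textit{dominating broadcast} on a graph $G$ assigns a nonnegative integer $f(v)$ to each vertex $v$ so that every vertex lies within distance $f(v)$ of some $v$ with $f(v)>0$. Its \textit{cost} is the sum of its values. The notion is due to Erwin \cite{Erwin}, and its literature is surveyed in \cite{HMY2021}. The \textit{$2$-limited broadcast domination number} $\gamma_{b,2}(G)$ is the least cost of a dominating broadcast with values in $\{0,1,2\}$.

C\'aceres et al.\ \cite{CHMPP} proved that $\gamma_{b,2}(G)\le\lceil 4n/9\rceil$ for connected graphs of order $n$. Reed \cite{Reed} had conjectured that connected cubic graphs have domination number at most $\lceil n/3\rceil$. This is false \cite{KS}, but it led Henning, MacGillivray, and Yang to the following statement, in which $K_{3,3}$ attains equality.

\begin{Conj}[\cite{HMY2020}]\label{conj}
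Every cubic graph $G$ satisfies $\gamma_{b,2}(G)\le |V(G)|/3$.
\end{Conj}

They proved it when $G$ has no induced cycle of length four or six, and Park \cite{Park} removed the restriction on $6$-cycles. Choi and Park \cite{CP} then settled the conjecture through a bound for \textit{subcubic} graphs, that is, graphs of maximum degree at most three. Let $K_4^*$ be $K_4$ with one edge subdivided once. Write $n_i(G)$ for the number of vertices of degree $i$, and $b(G)$ for the number of components isomorphic to $C_4$ or $K_4^*$.

\begin{Thm}[\cite{CP}]\label{thm:main}
Every subcubic graph $G$ satisfies
\[9\gamma_{b,2}(G)\le 9n_0(G)+5n_1(G)+4n_2(G)+3n_3(G)+2b(G).\]
\end{Thm}

For a cubic graph the right-hand side is $3|V(G)|$, which gives the following.

\begin{Thm}[\cite{CP}]
Conjecture~\ref{conj} holds.
\end{Thm}

We give a short proof of Theorem~\ref{thm:main} that assumes no earlier result. To our knowledge the only previous proof is that of \cite{CP}, and we keep its framework: we apply the same weights to a minimal counterexample, and we work near a vertex $v$ of degree three that has a neighbor of degree two. Several preliminary arguments also come from \cite{CP}, and they are credited where they occur.

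The proof is shorter for two reasons. First, a vertex at distance two from a leaf is dominated at no extra cost, so it can be deleted alone. This quickly excludes leaves, and also vertices with two neighbors of degree two. Second, we do not classify what remains after deleting the ball of radius two about $v$, as is done in \cite[Sections 3.2--3.4]{CP}. We delete only $v$ and its neighbors. For a suitable $v$, the remaining graph attains equality in Theorem~\ref{thm:main} and must be connected, and one extremal choice in it gives a contradiction. Section~\ref{sec:weight} sets up the weights, and Section~\ref{sec:proof} contains the proof.

We use the following notation. We abbreviate $\gamma_{b,2}$ to $\gamma$. A \textit{$d$-vertex} is a vertex of degree $d$, and a \textit{$d$-neighbor} is a neighbor of degree $d$. The \textit{balls} $N[v]$ and $N_2[v]$ consist of the vertices within distance one and two of $v$, respectively. For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $\partial_G(X)$ be the set of edges with exactly one end in $X$. Let $c_G(X)$ be the least sum of radii of a family of balls of $G$ covering $X$. Thus $\gamma(G)=c_G(V(G))$, and $c_G(V(F))\le\gamma(F)$ for every subgraph $F$ of $G$. We identify an induced subgraph with its vertex set, and an omitted subscript is always $G$.

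\section{The weight of a subcubic graph}\label{sec:weight}

For a subcubic graph $F$ and a set $X\subseteq V(F)$, define the \textit{weights}
\[\mu(F)=3|V(F)|-|E(F)|\qquad\text{and}\qquad h_F(X)=|E(F[X])|+\sum_{x\in X}\bigl(3-d_F(x)\bigr).\]

\begin{Fact}\label{fact}
The following hold.
\begin{itemize}
\item[\rm(i)] $2\mu(F)=\sum_{x\in V(F)}(6-d_F(x))\ge 3|V(F)|$.
\item[\rm(ii)] $\mu(F)-\mu(F-X)=h_F(X)\ge0$.
\item[\rm(iii)] $h_F(X\cup Y)=h_F(X)+h_{F-X}(Y)$ for $Y\subseteq V(F)\setminus X$. In particular, $h_F(X\cup K)=h_F(X)+\mu(K)$ for every component $K$ of $F-X$.
\end{itemize}
\end{Fact}
\begin{proof}
Part (i) is the degree-sum formula. Exactly $\sum_{x\in X}d_F(x)-|E(F[X])|$ edges meet $X$, which gives (ii), and (iii) follows from (ii).
\end{proof}

Call $K_1$, $C_4$, and $K_4^*$ \textit{exceptional}. A graph, possibly empty, is \textit{clean} if none of its components is exceptional. Note that an exceptional graph has no $1$-vertex.

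By Fact~\ref{fact}(i), the right-hand side in Theorem~\ref{thm:main} equals $2\mu(G)+3n_0(G)+2b(G)$. The pair $(\gamma,\mu)$ is $(1,3)$ for $K_1$ and $(2,8)$ for $C_4$ and $K_4^*$, so the theorem holds for these three graphs. Both sides are additive over components, so it suffices to prove that
\begin{equation}\label{eq:goal}
9\gamma(F)\le 2\mu(F)\quad\text{for every clean subcubic graph }F.
\end{equation}

We need three ways to compare values of $\gamma$. The third is the analogue of a standard fact about the domination number.

\begin{Lem}\label{lem:ops}
Let $G$ be a graph.
\begin{itemize}
\item[\rm(i)] If $x\ne y$ and $N[x]\subseteq N[y]$, then $\gamma(G)\le\gamma(G-y)$.
\item[\rm(ii)] Let $F$ be a subgraph of $G$ in which a vertex $s$ has a $1$-neighbor. If $V(G)\setminus V(F)\subseteq N(s)$, then $\gamma(G)\le\gamma(F)$.
\item[\rm(iii)] If $G$ arises from a graph $F$ by subdividing one edge three times, then $\gamma(G)\le\gamma(F)+1$.
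\end{itemize}
\end{Lem}
\begin{proof}
(i): Every ball of $G$ that contains $x$ also contains $y$.

(ii): Let $x$ be a $1$-neighbor of $s$ in $F$, and take an optimal covering of $F$ by balls. We may assume that none is centered at $x$, since such a center can be moved to $s$. A ball containing $x$ then reaches it through $s$, so the ball of $G$ with the same center and radius contains $N(s)$.

(iii): Let the edge $pq$ be replaced by the path $pz_1z_2z_3q$, and take an optimal covering of $F$. For $u\in V(F)$, let $\rho(u)$ be the maximum of $r-\operatorname{dist}_{F-pq}(o,u)$ over the balls of the covering, where $o$ is the center and $r$ the radius. We may assume that $\rho(p)\ge\rho(q)$, and then $\rho(p)\in\{0,1,2\}$.

If $\rho(u)<0$, then a ball containing $u$ reaches it through the edge $pq$. It passes from $p$ to $q$, since otherwise $\operatorname{dist}_{F-pq}(p,u)<\rho(q)\le\rho(p)$ and so $\rho(u)\ge0$. Hence $\operatorname{dist}_{F-pq}(q,u)\le\rho(p)-1$. In $G$, the same centers and radii cover every $u$ with $\rho(u)\ge0$ and every $z_i$ with $i\le\rho(p)$. The remaining vertices lie in $N[z_2]$, $N[z_3]$, or $N[q]$, according as $\rho(p)$ is $0$, $1$, or $2$.
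\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume that \eqref{eq:goal} fails, and let $G$ be a clean subcubic graph with $9\gamma(G)>2\mu(G)$ and $|V(G)|+|E(G)|$ minimum. Then $G$ is connected. The first lemma is part of \cite[Lemma 2.2]{CP}, and the second is a variant of \cite[Fact 3.3]{CP}.

\begin{Lem}\label{lem:chord}
No $4$-cycle of $G$ has a chord. In particular, $K_4^*$ is not a subgraph of $G$.
\end{Lem}
\begin{proof}
If $xy$ is such a chord, then $N[x]=N[y]$, so $\gamma(G)\le\gamma(G-y)$ by Lemma~\ref{lem:ops}(i). The graph $G-y$ is connected and $\mu(G-y)=\mu(G)$, so it is exceptional by minimality. It has at least three vertices of degree at most two, so it is $C_4$. Then $G=K_4^*$, a contradiction.
\end{proof}

Call a nonempty set $X\subseteq V(G)$ \textit{heavy} if $2h(X)\ge9c(X)$. For example, $X$ is heavy if it lies in a ball of radius one and $h(X)\ge5$, or in a ball of radius two and $h(X)\ge9$.

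\begin{Lem}\label{lem:delete}
Let $Z\subseteq V(G)$, let $F$ be a proper subgraph of $G$, and let $k$ be the number of exceptional components of $F$ that are disjoint from $Z$.
\begin{itemize}
\item[\rm(i)] $9c(V(F)\setminus Z)\le2\mu(F)+3k$.
\item[\rm(ii)] If $F=G-X$ with $\emptyset\ne X\subseteq Z$, then $2h(X)<9c(Z)+3k$.
\end{itemize}
In particular, if $X$ is heavy, then $G-X$ is not clean.
\end{Lem}
\begin{proof}
Let $K$ be a component of $F$. If $K$ is not exceptional, then $9\gamma(K)\le2\mu(K)$ by minimality. Otherwise $K$ is $K_1$ or $C_4$, and $9\gamma(K)\le2\mu(K)+3$. If such a $K$ meets $Z$, then $c(V(K)\setminus Z)$ is at most $0$ or $1$, respectively, so $9c(V(K)\setminus Z)\le2\mu(K)$. Summing over the components gives (i). Now
\[2\mu(G)<9\gamma(G)\le9c(Z)+2\mu(G-X)+3k\]
gives (ii). For the last assertion, take $Z=X$.
\end{proof}

\subsection{Vertices of small degree}

\begin{Lem}\label{lem:one}
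The graph $G-u$ is clean for every vertex $u$. Hence $|N(K)|\ge2$ for every exceptional induced subgraph $K$ of $G$, and in particular $\delta(G)\ge2$.
\end{Lem}
\begin{proof}
Suppose first that a $4$-cycle $C$ is a component of $G-u$. By Lemma~\ref{lem:chord}, $u$ has one or two neighbors on $C$. If it has only one, say $z$, then $X=C\setminus\{z\}$ has $h(X)=5$ and $c(X)=1$, while $G-X$ is connected and has the $1$-vertex $z$. This contradicts Lemma~\ref{lem:delete}. If it has two, let $X=C\cup N[u]$ and $Z=N_2[u]\supseteq X$. Then $h(X)\ge9$, whether $d(u)$ is $2$ or $3$. Every component of $G-X$ is adjacent to the third neighbor of $u$ and so meets $Z$. This contradicts Lemma~\ref{lem:delete}(ii).

It remains to show that the set $S$ of vertices with a $1$-neighbor is empty. Suppose not. Since $K_2$ satisfies \eqref{eq:goal}, $S$ contains no $1$-vertex. Let $s\in S$, let $x$ be a $1$-neighbor of $s$, and let $u$ be any other neighbor of $s$. Then $\gamma(G)\le\gamma(G-u)$ by Lemma~\ref{lem:ops}(ii), and $\mu(G-u)\le\mu(G)$, so $G-u$ is not clean. By the first paragraph it has an isolated vertex, that is, $u\in S$.

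Thus $G[S]$ is a path or a cycle on $k\ge2$ vertices, and $G$ arises from it by attaching one leaf to each vertex. A ball of radius two covers three consecutive vertices of $S$ with their leaves, and a ball of radius one covers one vertex of $S$ with its leaf. Hence $\gamma(G)\le(2k+2)/3$, and
\[8k\le2\mu(G)<9\gamma(G)\le6k+6.\]
So $k=2$ and $G=P_4$, which satisfies \eqref{eq:goal}, a contradiction.
\end{proof}

In the next proof, the contraction of a $4$-cycle and the divisibility argument for (iv) are those of \cite[Lemmas 3.4 and 3.1]{CP}.

\begin{Lem}\label{lem:two}
The following hold.
\begin{itemize}
\item[\rm(i)] No triangle contains a $2$-vertex.
\item[\rm(ii)] No vertex has two $2$-neighbors.
\item[\rm(iii)] Every $4$-cycle $C$ contains at most one $2$-vertex, so $|\partial(C)|\ge3$.
\item[\rm(iv)] Some $3$-vertex has a $2$-neighbor.
\end{itemize}
\end{Lem}
\begin{proof}
(i): Let $x$ be a $2$-vertex on a triangle, and let $y\in N(x)$. Lemmas~\ref{lem:ops}(i) and~\ref{lem:one} give $9\gamma(G)\le9\gamma(G-y)\le2\mu(G-y)\le2\mu(G)$, a contradiction.

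(ii) and (iii): We first show that no $4$-cycle $pxyq$ has $d(x)=d(y)=2$. Otherwise, by Lemma~\ref{lem:one}, $p$ and $q$ have distinct neighbors $p'$ and $q'$ off the cycle. The graph $F=G-\{x,y,q\}+pq'$ is connected and subcubic, and $\mu(F)=\mu(G)-5$. Subdividing $pq'$ three times yields $G-pq$, so $\gamma(G)\le\gamma(F)+1$ by Lemma~\ref{lem:ops}(iii). Hence $9\gamma(F)>2\mu(F)$, and $F$ is $C_4$ or $K_4^*$ by minimality. As $p$ is a $2$-vertex of $F$, every vertex of $F$ other than $p'$ and $q'$ is adjacent to $p'$. Therefore $N_2[p]=V(G)$, and $9\gamma(G)\le18<3|V(G)|\le2\mu(G)$, a contradiction.

Now suppose that a vertex $y$ has two $2$-neighbors $x$ and $z$, which are nonadjacent by (i). Let $x'$ and $z'$ be their other neighbors, and choose $x,y,z$ so that $x'=z'$ if possible. Let $F$ be obtained from $G$ by deleting the vertex $x$ and the edge $zz'$. Then $\mu(F)=\mu(G)$. Since $z$ is a $1$-neighbor of $y$ in $F$, Lemma~\ref{lem:ops}(ii) gives $\gamma(G)\le\gamma(F)$. So $F$ has an exceptional component $K$, which contains neither $z$ nor $y$. By Lemma~\ref{lem:one}, $\partial(K)=\{xx',zz'\}$.

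If $K=K_1$, then $x$ and $x'=z'$ are adjacent $2$-vertices on a $4$-cycle, which we have excluded. If $K=C_4$, then $x'\ne z'$, and the other two vertices of $K$ are $2$-vertices of $G$. They cannot be adjacent, so they have two common neighbors, contrary to the choice of $x,y,z$. This proves (ii). Together with the first paragraph, it also proves (iii).

(iv): If $G$ is cubic and $e$ is an edge, then $G-e$ has minimum degree two and only two $2$-vertices, so it is clean by Lemma~\ref{lem:chord}. Thus $9\gamma(G)\le9\gamma(G-e)\le3|V(G)|+2$. Divisibility by three gives $9\gamma(G)\le3|V(G)|=2\mu(G)$, a contradiction. So $G$ has a $2$-vertex, and it has a $3$-neighbor by (ii).
\end{proof}

\subsection{The graph $G-N[v]$ when $v$ has a $2$-neighbor}

Our aim here is to choose $v$ so that $G-N[v]$ is clean, and then to describe that graph. One configuration must be excluded first.

\begin{Lem}\label{lem:k23}
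No subgraph isomorphic to $K_{2,3}$ contains a $2$-vertex of $G$.
\end{Lem}
\begin{proof}
Suppose that $A$ is such a subgraph, with parts $\{v_1,v_2\}$ and $\{x,a_1,a_2\}$, where $d(x)=2$. By Lemmas~\ref{lem:chord} and~\ref{lem:two}(ii), $A$ is induced and each $a_i$ has a neighbor $s_i$ outside $A$. We have $h(A)=7$, so $X=A\cup\{s_1,s_2\}=N_2[v_1]$ has $h(X)\ge9$ and is heavy. Thus $G-X$ has an exceptional component $K$. By Lemma~\ref{lem:one}, $s_1\ne s_2$ and $N(K)=\{s_1,s_2\}$. We contradict Lemma~\ref{lem:delete} by finding a heavy set $Y$ such that $G-Y$ is clean.

\medskip
\noindent(Case 1) Suppose that $K$ is a single vertex $z$. By Lemma~\ref{lem:two}(i) and (ii), $s_1s_2\notin E(G)$ and we may assume that $d(s_2)=3$. The set $Y=A\cup\{s_1,z\}$ lies in $N_2[a_1]$ and has $h(Y)\ge10$, so it is heavy. In $G-Y$ the vertex $s_2$ has degree one, and any component not containing $s_2$ is a component of $G-s_1$. So $G-Y$ is clean by Lemma~\ref{lem:one}.

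\medskip
\noindent(Case 2) Suppose that $K$ is a $4$-cycle. By Lemma~\ref{lem:two}(iii), we may assume that $s_1$ has two neighbors on $K$. Let $Y=X\cup K\cup N[s_2]$, so that $h(Y)\ge9+8=17$. If $s_2$ also has two neighbors on $K$, then $Y\subseteq N_2[a_1]\cup N[s_2]$ and $c(Y)\le3$. Otherwise $s_2$ is a $2$-vertex or has a neighbor outside $X\cup K$. Then $h(Y)\ge18$, and $c(Y)\le4$ because $Y\subseteq N_2[a_2]\cup N_2[s_1]$. Either way $Y$ is heavy. At most one vertex of $Y$ has a neighbor outside $Y$, so $G-Y$ is clean by Lemma~\ref{lem:one}.
\end{proof}

The first paragraph of the next proof follows \cite[Lemma 3.7]{CP}.

\begin{Lem}\label{lem:choice}
There is a $3$-vertex $v$ with a $2$-neighbor such that $G-N[v]$ is clean.
\end{Lem}
\begin{proof}
Let $v$ be any $3$-vertex with a $2$-neighbor, as given by Lemma~\ref{lem:two}(iv). Then $h(N[v])\ge4$ and $|\partial(N[v])|\le5$. Suppose that a $4$-cycle $C$ is a component of $G-N[v]$, and let $X=N[v]\cup C$. At least three edges join $C$ to $N(v)$. If some $a\in N(v)$ has two neighbors on $C$, then $X\subseteq N_2[a]$. Otherwise $N(v)$ is matched to three consecutive vertices of $C$, and $X\subseteq N_2[z]$ for the middle one $z$. So $c(X)\le2$, while $h(X)\ge12$. Since $|\partial(X)|\le2$, Lemma~\ref{lem:one} shows that $G-X$ has at most one exceptional component. Lemma~\ref{lem:delete}(ii) with $Z=X$ now gives $24<18+3$, a contradiction.

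It remains to choose $v$ so that $G-N[v]$ has no isolated vertex. Such a vertex has all its neighbors in $N(v)$, so it is a $2$-vertex or is adjacent to the $2$-neighbor of $v$. In both cases some $4$-cycle contains a $2$-vertex. We may therefore assume that $G$ has a $4$-cycle $v_1xv_2a$ with $d(x)=2$. By Lemma~\ref{lem:two}(iii), $v_1$, $v_2$, and $a$ have neighbors $v_1'$, $v_2'$, and $a'$ off the cycle, and $v_1'\ne v_2'$ by Lemma~\ref{lem:k23}.

Suppose that $w$ is isolated in $G-N[v_i]$, so that $N(w)\subseteq\{x,a,v_i'\}$. Then $w\ne v_{3-i}$, and hence $w$ is not adjacent to $x$. Thus $N(w)=\{a,v_i'\}$ and $w=a'$. This cannot hold for both $i=1$ and $i=2$, so $v_1$ or $v_2$ is as required.
\end{proof}

From now on, fix $v$ as in Lemma~\ref{lem:choice}, and let
\[H=G-N[v]\qquad\text{and}\qquad B=N_2[v]\setminus N[v].\]
Every vertex of $B$ has degree at most two in $H$. Since $\delta(G)\ge2$, every $1$-vertex of $H$ lies in $B$.

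\begin{Lem}\label{lem:H}
The following hold.
\begin{itemize}
\item[\rm(i)] $\gamma(G)=\gamma(H)+1$ and $9\gamma(H)=2\mu(H)$. Exactly five edges join $N(v)$ to $B$.
\item[\rm(ii)] $H$ is connected.
\item[\rm(iii)] $|V(H)|\ge9$.
\end{itemize}
\end{Lem}
\begin{proof}
(i): Since $H$ is clean,
\[2\mu(H)+2h(N[v])=2\mu(G)<9\gamma(G)\le9\gamma(H)+9\le2\mu(H)+9.\]
As $h(N[v])\ge4$, the last two inequalities are equalities and $h(N[v])=4$. The latter means that the neighbors of $v$ are pairwise nonadjacent and have degrees $2,3,3$, so they send five edges to $B$.

(ii): Let $F$ be a component of $H$. All components of $H$ satisfy \eqref{eq:goal}, so (i) gives $9\gamma(F)=2\mu(F)$. Since $G$ is connected, $F$ contains a vertex $z\in B$. A component of $F-z$ that is disjoint from $B$ is a component of $G-z$, so it is not exceptional. By Lemma~\ref{lem:delete}(i), and since $d_F(z)\le2$,
\[9c(V(F)\setminus B)\le2\mu(F-z)<2\mu(F)=9\gamma(F).\]
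Thus $c(V(F)\setminus B)\le\gamma(F)-1$. If $H$ has $t$ components, then these coverings together with $N_2[v]$ give $\gamma(G)\le\gamma(H)-t+2$. So $t=1$ by (i).

(iii): Let $n=|V(H)|$, and suppose that $n\le8$. By (i), (ii), and Fact~\ref{fact}(i), $2\mu(H)$ is a multiple of $18$ with $3n+5\le2\mu(H)\le4n+2$. Hence $\mu(H)=9$, $n=4$, $\gamma(H)=2$, and $\gamma(G)=3$. It follows that $H=P_4$. If its ends have a common neighbor $a\in N(v)$, then $N_2[a]=V(G)$. Otherwise the ends receive at most three of the five edges from $N(v)$, so both inner vertices also lie in $B$, and $N_2[v]=V(G)$. Both conclusions contradict $\gamma(G)=3$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $Y\subseteq V(H)$ we have $h(N[v]\cup Y)=4+h_H(Y)$. Moreover, $c(N[v]\cup Y)$ is at most $1+c(Y)$, and it is at most $2$ if $Y\subseteq B$. So $N[v]\cup Y$ is heavy in each of the following situations, and Lemma~\ref{lem:delete} applies.
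\begin{itemize}
\item[$(\dag)$] If $2h_H(Y)>9c(Y)$, then $H-Y$ is not clean.
\item[$(\ddag)$] If $Y\subseteq B$ and $h_H(Y)\ge5$, then $H-Y$ is not clean.
\end{itemize}
By Lemma~\ref{lem:H}(i), $(\ddag)$ applies to $Y=B$. Hence $H$ has an exceptional induced subgraph $K$ with $N_H(K)\subseteq B$. Among all such subgraphs, including those that meet $B$, choose $K$ so that $S=N_H(K)$ is smallest. Then $K$ is $K_1$ or $C_4$, and $|S|\le4$.

As $H$ is connected and $|V(H)|\ge9$, some $u\in S$ has a neighbor $u'\in V(H)\setminus(K\cup S)$. Since $d_H(u)\le2$, the neighbors of $u$ in $H$ are $u'$ and one vertex of $K$.

\medskip
\noindent(Case 1) Suppose that $|S|=4$. Then $K$ is a $4$-cycle matched to $S$. The set $Y=(K\cup S)\setminus\{u\}$ lies within distance two of the vertex of $K$ opposite to the neighbor of $u$. It spans at least seven edges and contains three vertices of $S\subseteq B$, so $h_H(Y)\ge10$. By $(\dag)$, $H-Y$ has an exceptional component $K'$. Since $u$ has degree one in $H-Y$, it is not in $K'$. Therefore $N_H(K')\subseteq S\setminus\{u\}$, contrary to the choice of $K$.

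\medskip
\noindent(Case 2) Suppose that $|S|\in\{2,3\}$. Let $Y=K\cup S$, so that $h_H(Y)=\mu(K)+h_H(S)\ge\mu(K)+2$. If $K=K_1$, then $h_H(Y)\ge5$ and $c(Y)=1$. If $K=C_4$, then $h_H(Y)\ge10$. In this case some three consecutive vertices of $K$ dominate $S$, so $Y$ lies within distance two of the middle one. By $(\dag)$, $H-Y$ has an exceptional component $K'$, and $N_H(K')=S$ by the choice of $K$.

Each vertex of $S$ now has one neighbor in $K$, one in $K'$, and no other in $H$. Thus $V(H)=K\cup S\cup K'$. Since $|V(H)|\ge9$, both $K$ and $K'$ are $4$-cycles, and $\mu(H)=16+|S|$. Lemma~\ref{lem:H}(i) forces $|S|=2$ and $\gamma(G)=5$. Only two edges of $H$ leave each of $K$ and $K'$, so both meet $B$ by Lemma~\ref{lem:two}(iii). Then $N_2[v]$ and two balls of radius one cover $G$, so $\gamma(G)\le4$, a contradiction.

\medskip
\noindent(Case 3) Suppose that $S=\{u\}$. No $4$-cycle $C$ of $H$ has $|\partial_H(C)|=1$. Indeed, the three vertices of $C$ with degree two in $H$ would form a set $Y$ with $h_H(Y)=5$ and $c(Y)=1$, and $H-Y$ would be connected with at least six vertices, contrary to $(\dag)$. Hence $K$ is a single vertex $w$, which has degree one in $H$.

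The set $Y=\{w,u,u'\}$ has $h_H(Y)\ge5$ and $c(Y)=1$. By $(\dag)$, $H-Y$ has an exceptional component $K'$, and $N_H(K')=\{u'\}$. If $K'$ were a $4$-cycle, then $u'$ would have two neighbors on it, and $H$ would have only seven vertices. So $K'$ is a single vertex $w'$, which also has degree one in $H$. Now $Y'=\{w,u,w'\}$ lies in $B$ and has $h_H(Y')=6$, while $H-Y'$ is connected and has at least six vertices. This contradicts $(\ddag)$.

\medskip
Hence \eqref{eq:goal} holds, and the theorem follows.
\end{proof}

\end{document}
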